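\documentclass[oneside,english]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{The number of extreme rigid honeycombs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bercovici and Li showed that the types of rigid tree honeycombs of weight $\omega$ form a finite list, and they gave two procedures that produce it. We prove that this list has $9^{(1+o(1))\sqrt{\omega}}$ members as $\omega\to\infty$. We also prove their conjecture on simple degenerations: a rigid tree honeycomb has at most two nongeneric simple degenerations and, when there are two, both are extreme. Finally, we extend their regeneration theorem to rigid overlays with any number of summands. The arguments use exceptional representations of quivers with three arms.
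\end{abstract}

\maketitle

\section{Introduction}

Rigid honeycombs entered the study of sums of Hermitian matrices through the work of Knutson, Tao, and Woodward \cite{KTW}. Each of them is a positive combination of \emph{rigid tree honeycombs} \cite{bcdlt}, and these building blocks were investigated by Bercovici and Li \cite{BL}. The \emph{type} of a rigid tree honeycomb is determined by its \emph{exit pattern}, the ordered list of the multiplicities of its rays. It is shown in \cite{BL} that the number $N(\omega)$ of types of weight $\omega$ is finite, and that every type of large weight can be recovered from an overlay of two smaller ones. The values found there for $\omega\le5$ are $1,1,6,44,272$.

Two problems are left open by that work.
\begin{enumerate}
\item[(a)] How fast does $N(\omega)$ grow?
\item[(b)] With at most three exceptions, the simple degenerations of a rigid tree honeycomb are \emph{generic}, that is, of the form $\nu_1+\sigma\nu_2$. Which combinations of exceptions occur?
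\end{enumerate}
Our main result, Theorem \ref{thm:main}, answers (a):
\[
\lim_{\omega\to\infty}N(\omega)^{1/\sqrt{\omega}}=9.
\]
For (b), ten combinations are listed at the end of \cite{BL}. Four are realized there, two are excluded, and the other four are conjectured not to occur. Theorem \ref{thm:conj} proves this conjecture. In addition, Corollary \ref{cor:regen} decides which rigid overlays with integer coefficients share their exit pattern with a rigid tree honeycomb; \cite[Section 6]{BL} does this for two summands.

We know of no earlier determination of the order of $\log N(\omega)$. The closest counting result is that of Calabri, Cantat, Massarenti, Maucourant, and Mella \cite{CCMMM} on homaloidal types of Cremona transformations. These satisfy Diophantine equations like those of exit patterns, and we borrow the idea of controlling the number of distinct multiplicities along a reduction algorithm. Homaloidal types are unordered, however, while the growth of $N(\omega)$ is due to the orderings. The relation between the Horn problem and quivers comes from Derksen and Weyman \cite{DW}, and the relation between exceptional representations and rigid tuples of Hermitian matrices appears in \cite{WY}. In the language of quivers, (b) is a question about Schofield pairs \cite{Ri}. These were classified for Euclidean quivers by Sz\'ant\'o and Sz\"oll\H{o}si \cite{SS}, but our quivers are usually wild.

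Section \ref{sec:quivers} translates honeycombs into representations, and Section \ref{sec:deg} proves the conjecture. The lower estimate for $N(\omega)$ comes from a construction in Section \ref{sec:lower}. In Section \ref{sec:roots} we show that a pattern with many orderings has essentially three different multiplicities. Section \ref{sec:upper} estimates how many of these orderings belong to honeycombs.

\section{Honeycombs and quivers}\label{sec:quivers}

We use the terminology of \cite{BL}. A honeycomb is a finite system of segments and rays, parallel to three unit vectors $w_1,w_2,w_3$ with zero sum, and carrying positive multiplicities that balance at every point. Our honeycombs have rays pointing in the directions $w_j$. A honeycomb is \emph{rigid} if it is determined by its rays and their multiplicities. A \emph{rigid tree honeycomb} is a rigid honeycomb that spans an extreme ray in the cone of honeycombs and has smallest multiplicity $1$.

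Fix three finite ordered sets, called \emph{sides}, whose elements are called \emph{slots}. The notation $x<y$ implies that $x$ and $y$ are on the same side. An \emph{array} $\alpha$ consists of a \emph{weight} $\omega(\alpha)$ and an \emph{entry} $\alpha_x$ for each slot. We write $e_x$ for the array of weight zero whose only nonzero entry is a $1$ at $x$. An integer array is \emph{balanced} if the entries on each side add up to the weight. A \emph{pattern} is a nonzero balanced array with nonnegative entries. Slots with zero entries are inserted or deleted as needed. When a pattern $\alpha$ is understood, we set
\[
l(x)=\sum_{y<x}\alpha_y,\qquad r(x)=l(x)+\alpha_x,
\]
and we call these numbers the \emph{breakpoints} of the side containing $x$.

Let $Q$ be the quiver formed by three oriented paths, indexed by the sides, whose last vertices are identified. Placing $r(x)$ at $x$ identifies balanced arrays with integer vectors on the vertices of $Q$. The Euler form, which computes $\dim\Hom-\dim\Ext$ for complex representations of $Q$, and its symmetrization become
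\begin{equation}\label{eq:forms}
\langle\alpha,\beta\rangle=\omega(\alpha)\omega(\beta)-\sum_{x<y}\alpha_x\beta_y,\qquad
(\alpha,\beta)=\sum_x\alpha_x\beta_x-\omega(\alpha)\omega(\beta).
\end{equation}
We use the second formula for unbalanced arrays too. If honeycombs $\mu,\nu$ have patterns $\alpha,\beta$ on a common set of rays, the number $\Sigma_\nu(\mu)$ of \cite{BL,blt} is $-\langle\alpha,\beta\rangle$.

A representation $E$ is \emph{exceptional} if $\Hom(E,E)=\mathbb C$ and $\Ext(E,E)=0$. Its isomorphism class is then dense among the representations of its dimension. A \emph{Schur pattern} is a pattern that is the dimension vector of an exceptional representation. A general representation whose dimension is a pattern amounts to three flags in $V=\mathbb C^{\omega}$, with a subspace $F^j_t$ of dimension $t$ for each breakpoint $t$ of side $j$. Thus a pattern is Schur exactly when $\GL(V)$ has a dense orbit on these triples of flags, with only scalars in the stabilizer. This property is preserved if we permute the sides or, passing to $V^*$, reverse all three.

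The following facts hold for every quiver without oriented cycles; see \cite{CB,GL,Sch1}. A sequence $X_1,\dots,X_n$ of exceptional representations is \emph{exceptional} if $\Hom(X_j,X_i)=\Ext(X_j,X_i)=0$ for $i<j$. Its closure $\mathcal W$ under kernels, cokernels, and extensions is an \emph{exceptional subcategory of rank $n$}.
\begin{enumerate}
\item[(Q1)] $\mathcal W$ is equivalent to the category of representations of a quiver with $n$ vertices and no oriented cycles. If $\Hom(X_i,X_j)=0$ for all $i\ne j$, the $X_i$ are its simple objects, and this quiver has $\dim\Ext(X_i,X_j)$ arrows from $i$ to $j$.
\item[(Q2)] Let $\mathcal W^\perp$ consist of those $Z$ with $\Hom(X,Z)=\Ext(X,Z)=0$ for all $X\in\mathcal W$, and define ${}^\perp\mathcal W$ dually. If the ambient quiver has $s$ vertices, these are exceptional subcategories of rank $s-n$, and ${}^\perp(\mathcal W^\perp)=\mathcal W$.
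\end{enumerate}
By (Q2), membership in $\mathcal W$ is an open condition. Hence:
\begin{enumerate}
\item[(Q3)] An exceptional representation belongs to $\mathcal W$ if it has the dimension vector of some object of $\mathcal W$.
\end{enumerate}

Let $c=(c_x)$ be real numbers that increase strictly along each side. A honeycomb has \emph{boundary} $(\alpha,c)$ if its rays in the direction $w_j$ have constant coordinates $c_x$ and multiplicities $\alpha_x$, where $x$ runs over side $j$. Set $\theta_c(\beta)=\sum_xc_x\beta_x$. A representation $E$ is \emph{$\theta$-semistable} if $\theta(E)=0$ and $\theta(S)\ge0$ for all subrepresentations $S$. It is \emph{$\theta$-stable} if, in addition, $\theta(S)>0$ for $S\ne0,E$. We need two known results.
\begin{enumerate}
\item[(H1)] A rigid honeycomb is a sum $\sum m_i\nu_i$, where the $\nu_i$ are distinct rigid tree honeycombs and each $m_i$ is the multiplicity of some edge. The $\nu_i$ have integer multiplicities. Their patterns $\beta_i$ satisfy $\langle\beta_i,\beta_i\rangle=1$ and, after renumbering, $\langle\beta_j,\beta_i\rangle=0$ for $i<j$. See \cite{bcdlt,blt} or \cite[Section 2]{BL}.
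\item[(H2)] The honeycombs with integer multiplicities and boundary $(\alpha,c)$ form a polytope, which is nonempty exactly when a general representation of dimension $\alpha$ is $\theta_c$-semistable. For integral $c$, the polytope is rational, and the number of its lattice points is the dimension of a weight space of semi-invariants of $Q$ in dimension $\alpha$. See \cite{DW,Kl,KT}.
\end{enumerate}

\begin{lem}\label{lem:stable}
If a rigid tree honeycomb $\nu$ has boundary $(\alpha,c)$, then a general representation $E$ of dimension $\alpha$ is $\theta_c$-stable and exceptional.
\end{lem}

\begin{proof}
By (H2), $E$ is semistable. Suppose that $\theta_c(S)=0$ for a subrepresentation $S\ne0,E$. Enlarging a space of $S$ on an arm strictly decreases $\theta_c(S)$, so the spaces of $S$ are the intersections of its central space with the flags. Thus $S$ and $E/S$ are semistable and their dimensions are patterns. Semistability is an open condition, so (H2) provides honeycombs with these two patterns and with coordinates $c$. Their sum is $\nu$ by rigidity. Since $\nu$ is extreme, $\dim S=t\alpha$ with $0<t<1$. This is impossible because $\langle t\alpha,t\alpha\rangle=t^2$ is not an integer. Hence $E$ is stable and $\Hom(E,E)=\mathbb C$. Now $\langle\alpha,\alpha\rangle=1$ gives $\Ext(E,E)=0$.
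\end{proof}

\begin{prop}\label{prop:dict}
The exit patterns of rigid tree honeycombs are precisely the Schur patterns with positive entries.
\end{prop}

\begin{proof}
One inclusion is Lemma \ref{lem:stable}. Conversely, let $E$ be exceptional, with dimension a pattern $\alpha$ that has positive entries. A general representation whose endomorphisms are scalar is stable for some $\theta$ \cite[Theorem 6.1]{Sch2}, and stability is an open condition on the functionals vanishing at $\alpha$. Choose integers $c_x$ such that $E$ is $\theta_c$-stable and $\theta_c(\beta)\ne0$ for every pattern $\beta\le\alpha$ not proportional to $\alpha$. For consecutive slots $x<y$, the simple representation of dimension $e_x-e_y$ is a proper quotient of $E$, so $c_x<c_y$.

By (H2), there is a honeycomb $\nu$ with integer multiplicities and boundary $(\alpha,c)$. As there is a dense orbit, the weight spaces of semi-invariants have dimension at most one. Applying (H2) to the multiples of $c$, we see that the polytope containing $\nu$ is a point. Thus the puzzle of $\nu$ has no gentle loops \cite{KTW}, and $\nu$ is rigid. In (H1) the $m_i$ are now integers, so $\beta_1\le\alpha$. Since $\theta_c(\beta_1)=0$ and $\langle\beta_1,\beta_1\rangle=1$, we obtain $\beta_1=\alpha$ and $\nu=\nu_1$.
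\end{proof}

\begin{cor}\label{cor:regen}
Let $\mu=\sum_{i=1}^nm_i\nu_i$ be rigid, where the $\nu_i$ are distinct rigid tree honeycombs and the $m_i$ are positive integers. Let $\Gamma$ be the quiver with $\Sigma_{\nu_j}(\nu_i)$ arrows from $i$ to $j$ for $i\ne j$. Then $\mu$ has the exit pattern of a rigid tree honeycomb if and only if $\Gamma$ has an exceptional representation of dimension $(m_1,\dots,m_n)$.
\end{cor}

\begin{proof}
Let $(\alpha,c)$ be the boundary of $\mu$. Lemma \ref{lem:stable} attaches to $\nu_i$ a $\theta_c$-stable exceptional representation $X_i$. By rigidity these have different dimensions, so stability gives $\Hom(X_i,X_j)=0$ for $i\ne j$. By (H1) and (Q1), they are the simple objects of an exceptional subcategory with quiver $\Gamma$. Apply (Q3) and Proposition \ref{prop:dict}.
\end{proof}

\section{Nongeneric degenerations}\label{sec:deg}

We recall some results of \cite[Section 5]{BL}. The dual of a rigid tree honeycomb $\nu$ is a positive combination $\sum t_i\rho_i$ of rigid tree honeycombs. Varying the $t_i>0$ produces the honeycombs of the same type as $\nu$, and the distances between parallel rays depend linearly on the $t_i$. Setting one $t_i$ equal to zero produces a \emph{simple degeneration} $\mu$; we count one degeneration for each $i$. There are three kinds, in which $\nu_0,\nu_1,\nu_2$ denote rigid tree honeycombs and all coefficients are positive integers.
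\begin{enumerate}
\item[(G)] $\mu=\nu_1+\sigma\nu_2$ has the exit pattern of $\nu$.
\item[(A)] $\mu=m_1\nu_1+m_2\nu_2$ has the exit pattern of $\nu$, and $m_1,m_2\ge2$.
\item[(B)] $\mu=m\nu_0$ with $m\ge2$. Its exit pattern is obtained by merging two consecutive exit multiplicities of $\nu$ whose product is $m^2-1$.
\end{enumerate}

The conjecture will follow from a statement about arbitrary quivers; compare \cite{SS} for the Euclidean case. Recall that the Coxeter transformation $\Phi$ is defined by $\langle y,\Phi z\rangle=-\langle z,y\rangle$. It maps the dimension vectors of nonprojective indecomposable representations onto those of noninjective ones \cite[Chapter VIII]{ARS}.

\begin{thm}\label{thm:pairs}
Let $E$ be an exceptional representation of a quiver without oriented cycles. At most one exceptional subcategory of rank two contains $E$ in such a way that both of its simple objects occur in $E$ with multiplicity at least two.
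\end{thm}

\begin{proof}
Let the quiver have $s$ vertices, and let $C_1,\dots,C_{s-1}$ be the simple objects of $E^\perp$, arranged in an exceptional sequence. Suppose that $E$ is a nonsimple object of an exceptional subcategory $\mathcal W$ of rank two, and let $Y\subset E$ be simple in $\mathcal W$. Since $\Ext(E,C_j)$ maps onto $\Ext(Y,C_j)$, we have $\langle Y,C_j\rangle\ge0$ for all $j$. The Euler form is nondegenerate and $\dim Y$ is not proportional to $\dim E$, so $\langle Y,C_i\rangle>0$ for some $i$. It follows that $C_i$ is not a composition factor of any object of $\mathcal W^\perp\subset E^\perp$. Comparing ranks, we obtain
\[
\mathcal W=\mathcal W_i:={}^\perp\{C_j:j\ne i\}.
\]

Suppose that $\mathcal W_i\ne\mathcal W_j$ both have the property in the statement. They lie in the rank three category ${}^\perp\{C_h:h\ne i,j\}$, so we may assume that $s=3$. We claim that $E$ is injective in $\mathcal W_1={}^\perp C_2$ or projective in $\mathcal W_2={}^\perp C_1$. This is a case of a theorem of Chen and Igusa \cite[Theorem 2.4]{CI}, and it has the following short proof. Write $e=\dim E$ and $c=\dim C_2$. The category $\mathcal W_2$ is generated by $C_2$ and $E$, and its Coxeter transformation sends $e$ to
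\[
v=\langle c,e\rangle c-e,
\]
as one checks by pairing with $c$ and $e$. If $E$ is not projective in $\mathcal W_2$, then $v$ is the dimension of a nonzero representation. If $E$ is not injective in $\mathcal W_1$, there is an indecomposable $Z\in\mathcal W_1$, not projective in $\mathcal W_1$, whose dimension $z$ satisfies $\langle y,e\rangle=-\langle z,y\rangle$ for all dimensions $y$ of objects in $\mathcal W_1$. Then $\langle y,-v\rangle=-\langle z,y\rangle$ for these $y$ and also for $y=c$. Therefore $-v=\Phi z$. As $Z$ is not projective in the ambient category, $-v$ is the dimension of a nonzero representation as well. This contradiction proves the claim.

In an indecomposable projective or injective representation, some simple object has multiplicity one. The theorem follows.
\end{proof}

\begin{thm}\label{thm:conj}
If a rigid tree honeycomb $\nu$ has a simple degeneration of kind \textup{(A)}, then all its other simple degenerations are of kind \textup{(G)}. Consequently, the nongeneric simple degenerations of a rigid tree honeycomb form one of the lists
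\[
\varnothing,\qquad \mathrm{(A)},\qquad \mathrm{(B)},\qquad \mathrm{(B),(B)}.
\]
\end{thm}

\begin{proof}
Let $\alpha$ be the exit pattern of $\nu$, and let $E$ be exceptional of dimension $\alpha$. Let $\mu$ be a degeneration of kind (A), with boundary $(\alpha,c)$. The proof of Corollary \ref{cor:regen} yields a subcategory $\mathcal W$ as in Theorem \ref{thm:pairs}. Its simple objects have positive weight, and $\theta_c$ vanishes on them.

Suppose that another degeneration $\mu'$, with boundary $(\alpha,c')$, is of kind (A). By Theorem \ref{thm:pairs} it yields the same $\mathcal W$, so $\theta_{c+c'}$ vanishes on a proper nonzero subrepresentation of $E$. But $\mu^*+\mu'^*$ involves every $\rho_i$, so $(\alpha,c+c')$ is the boundary of a rigid tree honeycomb. This contradicts Lemma \ref{lem:stable}.

Suppose next that a degeneration $m\nu_0$ of kind (B) merges the consecutive slots $x<y$. Since $\alpha_x\alpha_y\ge3$, we may assume $\alpha_x\ge2$, after replacing $\nu$ by its mirror image if necessary. Write the pattern $\beta$ of $\nu_0$ with $\beta_x=0$ and with the merged entry at $y$. Then
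\[
\alpha=m\beta+\alpha_x(e_x-e_y).
\]
Let $X$ be exceptional of dimension $\beta$, and let $S$ be simple of dimension $e_x-e_y$. The maps in $X$ are injective, so $\Hom(S,X)=0$. Since $\beta_x=0$, we have $\Hom(X,S)=0$ and $\langle X,S\rangle=0$. By (Q1) and (Q3), $S$ and $X$ are the simple objects of a subcategory as in Theorem \ref{thm:pairs}. It differs from $\mathcal W$ because $S$ has weight zero, which is again a contradiction.

The last assertion follows because at most two simple degenerations are of kind (B) \cite[Theorem 5.4]{BL}.
\end{proof}

All four lists are realized in \cite{BL}.

\section{Patterns from projective frames}\label{sec:lower}

Fix $a\ge4$ and a word with $a+1$ letters $\circ$ and $b$ letters $\bullet$. Among the pairs of adjacent unequal letters, select $f$ pairs and call them \emph{links}. Attach a space $V_i$ to the $i$th letter. Its dimension is $1$ for a letter $\circ$, and it is $a$ minus the number of links containing $i$ for a letter $\bullet$. The space $V=\bigoplus V_i$ has dimension
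\begin{equation}\label{eq:weight}
\omega=a(b+1)+1-f.
\end{equation}
Let $F^2$ consist of the sums $\bigoplus_{j\le i}V_j$, omitting those for which $i$ is a $\bullet$ linked to $i+1$. Let $F^3$ consist of the sums $\bigoplus_{j\ge i}V_j$, omitting those for which $i$ is a $\bullet$ linked to $i-1$. These flags determine two sides of a pattern, and we take $\omega-a,a$ as its first side.

\begin{lem}\label{lem:frame}
This is a Schur pattern, and it determines the word and its links.
\end{lem}

\begin{proof}
Let $\widehat V_i=V_i$ for a letter $\circ$. For a letter $\bullet$, let $\widehat V_i$ be the sum of $V_i$ and the lines linked to it, so $\dim\widehat V_i=a$. An endomorphism $T$ preserves $F^2$ and $F^3$ exactly when $TV_i\subset\widehat V_i$ for all $i$. Such endomorphisms form an algebra of dimension
\[
a+1+a(\omega-a-1)=a(\omega-a)+1.
\]
Let $\pi:V\to\mathbb C^a$ be a general linear map, and suppose that $T$ also preserves $\ker\pi$. The map induced on $\mathbb C^a$ preserves $a+1$ general lines, so it is a scalar $\lambda$. Then $(T-\lambda)V_i\subset\widehat V_i\cap\ker\pi=0$, so $T=\lambda$. Hence the orbit of $\ker\pi$ under the stabilizer of $F^2,F^3$ has dimension $a(\omega-a)$ and is dense in the Grassmannian. Since $F^2$ and $F^3$ are in general position, the pattern is Schur.

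Every partial sum of the numbers $\dim V_i$ is a dimension in $F^2$ or a codimension in $F^3$. This recovers the word, and the omitted dimensions recover the links.
\end{proof}

\begin{prop}\label{prop:lower}
We have $N(\omega)\ge9^{\sqrt\omega-O(\omega^{1/4})}$.
\end{prop}

\begin{proof}
Set $M=\omega-1+\lfloor\frac23\sqrt\omega\rfloor$, $x=\lceil\sqrt M\rceil$, and $y=\lfloor\sqrt{x^2-M}\rfloor$. Both $y$ and $x^2-y^2-M$ are $O(\omega^{1/4})$. Take $a=x-y$, $b=x+y-1$, and define $f$ by \eqref{eq:weight}. Then $a$, $b$, and $\frac32f$ all equal $\sqrt\omega+O(\omega^{1/4})$. We use the words that start with $\circ$ and have $f$ maximal runs of each letter. By Lemma \ref{lem:frame} and Proposition \ref{prop:dict},
\[
N(\omega)\ge\binom{a}{f-1}\binom{b-1}{f-1}\binom{2f-1}{f}.
\]
By Stirling's formula, the logarithm of this product is
\[
2\left(\log3-\tfrac23\log2\right)\sqrt\omega+\tfrac43(\log2)\sqrt\omega+O(\omega^{1/4}).\qedhere
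\]
\end{proof}

\section{Roots with many orderings}\label{sec:roots}

In this section, a \emph{root} is a balanced array that is a real root of $Q$. Every Schur pattern is a root \cite{Kac}. Roots satisfy $(\alpha,\alpha)=2$. They are preserved by the insertion of zero entries, by permutations of the entries on a side, and by the reflections
\[
s_\rho\alpha=\alpha-(\alpha,\rho)\rho
\]
in roots $\rho$. Call a pattern \emph{elementary} if it has weight $1$ or $2$ and all its entries are $0$ or $1$. Elementary patterns are roots. We often use the following fact.
\begin{enumerate}
\item[(R)] A root with two or more positive entries is a pattern.
\end{enumerate}
Indeed, the coordinates of a root on the vertices of $Q$ do not have opposite signs, and any entry can be moved to the first slot of its side. So no entry has sign opposite to that of the weight. The roots of weight zero are the arrays $e_x-e_y$.

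Let $\alpha$ be a root of weight $\omega>0$, and list the entries of its sides in nonincreasing order as $(a_i)$, $(b_i)$, $(g_i)$. The \emph{reduction} of $\alpha$ is its reflection in the pattern of weight one located at $a_1,b_1,g_1$. This is one step of Katz's algorithm \cite{Katz}. It subtracts $d=a_1+b_1+g_1-\omega$ from these three entries and from $\omega$. The equation $(\alpha,\alpha)=2$ gives
\begin{equation}\label{eq:noether}
d\omega=2+\sum a_i(a_1-a_i)+\sum b_i(b_1-b_i)+\sum g_i(g_1-g_i)>0.
\end{equation}
Supposing $a_1\ge b_1$, we consider two unbalanced arrays $\xi$ with entries $0$ and $1$.
\begin{enumerate}
\item[(I)] $\xi$ has weight $1$ and is supported at the slot of $a_1$.
\item[(II)] $\xi$ has weight $2$ and is supported at the slots of $a_1,a_2,b_1,b_2$.
\end{enumerate}
Both satisfy $(\xi,\xi)=0$. A side is \emph{active} if the entries of $\xi$ on it add up to less than $\omega(\xi)$.

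\begin{lem}\label{lem:small}
Suppose that $8g_1\le\omega$. For one of these two arrays, the numbers $L=-(\alpha,\xi)$ and $m=\omega/\omega(\xi)$ have the following properties.
\begin{enumerate}
\item $g_1\le L\le5g_1$, and all entries of $\alpha-m\xi$ have absolute value at most $L$.
\item The entries of $\alpha$ on inactive sides, outside the support of $\xi$, add up to $L$.
\item $\sum\alpha_x(L-\alpha_x)\le2L^2$, the sum being over the active sides.
\end{enumerate}
\end{lem}

\begin{proof}
Put $g=g_1$, $A=\omega-a_1-a_2$, $B=\omega-b_1-b_2$, and $K=A+B$. Thus $L=\omega-a_1$ in case (I) and $L=K$ in case (II). The third side has at least eight positive entries, so by (R) the reflection of $\alpha$ in any elementary pattern is a pattern. If the elementary pattern $\rho$ uses a slot at which $\alpha$ vanishes, the new entry there is $-(\alpha,\rho)$. In this way we obtain
\[
a_1+b_1\le\omega,\qquad g\le\omega-a_1,\qquad g\le K.
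\]
The first inequality implies $(a_1-a_2)+(b_1-b_2)\le K$. These inequalities prove (1) and (2) in both cases, apart from the bound $L\le5g$.

Recall that the squares of all the entries add up to $\omega^2+2$. In case (I), the sum in (3) is therefore at most $2L\omega-\omega^2+(\omega-L)^2+L^2=2L^2$. In case (II), we use $\sum a_i^2\le\frac12(\omega-A)^2+\frac12(a_1-a_2)^2+A^2$ and its analogue for $(b_i)$. The sum in (3) is at most
\[
K\omega-\omega^2+\sum a_i^2+\sum b_i^2\le\tfrac32(A^2+B^2)+\tfrac12K^2\le2K^2.
\]

Next, $L\le\frac25\omega$ in one of the cases. Indeed, suppose that $a_1<\frac35\omega$. We have
\[
\sum a_i^2\le a_1^2+a_2(\omega-a_1)=\tfrac\omega2(a_1+a_2)+(a_1-a_2)(a_1-\tfrac\omega2),
\]
and similarly for $(b_i)$, where $b_1\le\omega/2$. Hence
\[
\omega^2-g\omega\le\sum a_i^2+\sum b_i^2\le\omega^2-\tfrac12K\omega+\tfrac3{50}\omega^2,
\]
so $K\le2g+\frac3{25}\omega<\frac25\omega$. Choose a case with $L\le\frac25\omega$. Then (3) gives $(L-g)\omega\le\sum g_i(L-g_i)\le\frac45L\omega$, that is, $L\le5g$.
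\end{proof}

\begin{lem}\label{lem:key}
Let $v$ be an entry of a root of positive weight, and let $(g_i)$ be the entries on the same side. Then
\[
\sum_{g_i<v}g_i(v-g_i)\le50v^2.
\]
\end{lem}

\begin{proof}
Suppose first that $v=g_1$ is the largest entry on its side. If $\omega<8v$, the sum is at most $v\omega<8v^2$. Otherwise Lemma \ref{lem:small} bounds it by $2L^2\le50v^2$. If $v<g_1$ and the sum is not zero, the reduction retains $v$ and all the entries in the sum. By (R) it is a pattern, and we conclude by induction on the weight.
\end{proof}

\begin{lem}\label{lem:steps}
Let $\alpha$ be a root of weight $\omega>0$. Suppose that the entries not exceeding $v$ on some side add up to at least $\varepsilon\omega$, where $\varepsilon\omega\ge16v>0$. After at most $200/\varepsilon^2$ reductions we reach a root that retains these entries and whose largest entry on that side is at most $2v$. Lemma \ref{lem:small} applies to that side of the new root.
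\end{lem}

\begin{proof}
Reduce as long as the largest entry $g_1$ on the given side exceeds $2v$. The entries not exceeding $v$ are untouched, so by (R) we always have a pattern, with weight between $\varepsilon\omega$ and $\omega$. Before each step, $\sum g_i(g_1-g_i)\ge\varepsilon\omega g_1/2$. Lemma \ref{lem:key} gives $g_1\ge\varepsilon\omega/100$, and \eqref{eq:noether} gives $d\ge\varepsilon g_1/2\ge\varepsilon^2\omega/200$. At the end, $8g_1\le16v\le\varepsilon\omega$.
\end{proof}

Our estimates involve the numbers
\[
B_\kappa(S,M)=\sum_j\binom Sj\binom Mj\kappa^j.
\]
They count sequences of $M$ nonnegative integers with sum at most $S$, each nonzero term contributing a factor $\kappa$. In particular $B_1(S,M)=\binom{S+M}{M}$. Also, $B_2(S,M)$ is the Delannoy number, which counts the paths from $(0,0)$ to $(S,M)$ with steps $(1,0)$, $(0,1)$, $(1,1)$. We have
\begin{equation}\label{eq:B}
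B_\kappa(S,M)\le(1+\sqrt\kappa)^{2\sqrt{SM}}.
\end{equation}
To see this for $S,M>0$, choose $x,y>0$ with $Sx=My$ and $\sqrt{xy}=\log(1+\sqrt\kappa)$. The Cauchy--Schwarz inequality, applied to the exponential series, gives $(e^x-1)(e^y-1)\ge\kappa$. Thus $B_\kappa(S,M)\le e^{Sx}(1+\kappa/(e^x-1))^M\le e^{Sx+My}$.

An \emph{ordering} of a pattern $\alpha$ is obtained by deleting its zero entries and permuting the others within each side. We write $\ord(\alpha)$ for the number of distinct orderings.

\begin{lem}\label{lem:count}
\begin{enumerate}
\item Up to ordering, the number of roots of weight $\omega>0$ is $e^{O(\omega^{1/3}\log\omega)}$.
\item There is a constant $\varepsilon>0$ with the following property. If a root $\alpha$ of weight $\omega>0$ has $\ord(\alpha)\ge e^{\sqrt\omega}$, then for some $T\in[\varepsilon\sqrt\omega,\sqrt\omega/\varepsilon]$ the entries in $(T/2,T]$ on some side add up to at least $\varepsilon\omega$.
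\end{enumerate}
\end{lem}

\begin{proof}
Fix a side. For $T=1,2,4,\dots$, let $n_T\le2\omega/T$ be the number of its entries in $(T/2,T]$. Suppose that $n_T>0$, and let $v$ be the largest of these entries. By Lemma \ref{lem:key}, their distances to $v$ add up to at most $100T$. Hence they take $O(\min\{\sqrt T,\omega/T\})$ distinct values. Summing over $T$, we find $O(\omega^{1/3})$ distinct values on the side, and (1) follows.

Since $g(v-g)\ge v/2$ for integers $0<g<v$, Lemma \ref{lem:key} also shows that at most $100T$ positive entries are smaller than $v$. Thus $B_1(100T,n_T)$ bounds the number of arrangements of the entries in $(T/2,T]$, and it also bounds the number of ways to shuffle them with the smaller entries. The side has at most $\prod_TB_1(100T,n_T)^2$ arrangements. If $T=2^j\sqrt\omega$ with $j$ real, then
\[
\log B_1(100T,n_T)=O\bigl((1+|j|)2^{-|j|}\sqrt\omega\bigr).
\]
So there is a constant $J$ such that the factors with $|j|>J$ contribute at most $e^{\sqrt\omega/6}$. Under the hypothesis of (2), some side has at least $e^{\sqrt\omega/3}$ arrangements. For this side, the logarithm of some factor with $|j|\le J$ exceeds a fixed positive multiple of $\sqrt\omega$. By \eqref{eq:B}, $Tn_T$ exceeds a fixed positive multiple of $\omega$.
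\end{proof}

From now on we work along sequences of roots whose weights tend to infinity. Implied constants may depend on the sequence.

\begin{prop}\label{prop:structure}
Let $\alpha$ run through roots with $\omega\to\infty$ and $\ord(\alpha)\ge e^{\sqrt\omega}$. Along a subsequence, there are fixed integers $k,u\ge1$, integers $L\asymp\sqrt\omega$, numbers $m=\omega/k+O(L)$, and arrays $\xi$ of weight $k$ with nonnegative integer entries, such that:
\begin{enumerate}
\item $(\xi,\xi)=0$, $(\alpha,\xi)=-L$, and $\alpha_x=m\xi_x+O(L)$ for all $x$. The sums of $\xi$ on the sides are, in some order, $k,k-1,k-1$ or $k,k,k-2$.
\item With $O(1)$ exceptions, the nonzero entries of $\alpha$ equal $u$ on inactive sides, and they equal $u$, $L-u$, or $L$ on active sides.
\item On the active sides together, at most $2L/u+O(1)$ entries equal $u$ or $L-u$, and $2m/L+O(1)$ entries equal $L-u$ or $L$.
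\end{enumerate}
\end{prop}

\begin{proof}
Take $T$ from Lemma \ref{lem:count} and apply Lemma \ref{lem:steps} with $v=T$. We obtain a root $\alpha'$, and Lemma \ref{lem:small} provides $\xi'$, $L$, and $m$ for it, with $T/2\le L\le10T$ and $m\asymp\omega$. We have $\alpha=w\alpha'$, where $w$ is a product of $O(1)$ reflections in patterns of weight one. Set $\xi=w\xi'$. The map $w$ changes $O(1)$ entries and is uniformly bounded for the supremum norm. It preserves the symmetric form and the differences between the weight and the side sums. This proves (1), the weight $k$ of $\xi$ being constant along a subsequence. We have $k\ge1$ and $\xi_x\ge0$ because $L=o(m)$.

It suffices to prove (2) and (3) for $\alpha'$. For $x$ outside the support of $\xi'$, put $\delta_x=\min\{\alpha'_x,L-\alpha'_x\}$ on active sides and $\delta_x=\alpha'_x$ on inactive sides. By Lemma \ref{lem:small}, these numbers add up to at most $4L$ on the active sides and to $L$ on the others. In particular, $\alpha'$ has $O(\sqrt\omega)$ nonzero entries.

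An ordering of $\alpha'$ is determined by the positions of the support of $\xi'$, the positions with $\delta_x\ne0$, the list of these $\delta_x$, and one binary choice for each of them. If only $o(\sqrt\omega)$ of the $\delta_x$ were nonzero along a subsequence, we would have $\ord(\alpha')=e^{o(\sqrt\omega)}$. But $\ord(\alpha)\le\omega^{O(1)}\ord(\alpha')$. So the number of nonzero $\delta_x$ is comparable to $L$. As their sum is at most $5L$, along a subsequence a fixed value $u\ge1$ is taken a number of times comparable to $L$.

We show that $u$ is essentially the only nonzero value. Suppose that $x\ne y$ are slots on active sides, on different sides in case (I), whose entries exceed $L/2$. Reflection in the elementary pattern $\xi'+e_x+e_y$ replaces $\alpha'_x,\alpha'_y$ by $L-\alpha'_y,L-\alpha'_x$. It preserves $L$ and the other entries outside the support of $\xi'$, so it only permutes the numbers $\delta_x$. Repeating this as long as possible, we obtain a root $\alpha''$, which is a pattern by (R). One of its active sides has at most one entry greater than $L/2$, so $\omega(\alpha'')\le5L$. Thus only $O(1)$ entries of $\alpha''$ exceed $L/2$, and with $O(1)$ exceptions its entries are the numbers $\delta_x$.

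On some side of $\alpha''$, the entries equal to $u$ now carry a fixed fraction of the weight. Apply Lemmas \ref{lem:steps} and \ref{lem:small} with $v=u$. After changing $O(1)$ entries, we reach a root for which the number $L_0$ provided by Lemma \ref{lem:small} is at most $10u$. By parts (2) and (3) of that lemma, all but $O(1)$ of its nonzero entries equal $L_0$. Hence $L_0=u$, and all but $O(1)$ of the nonzero $\delta_x$ equal $u$. This proves (2).

The first count in (3) follows from Lemma \ref{lem:small}(3), since $2L^2/(u(L-u))=2L/u+O(1)$. The second follows from the first because the entries of $\alpha'$ on active sides add up to $2m$.
\end{proof}

\section{Enumeration}\label{sec:upper}

We need two obstructions that prevent an ordering of a root from being Schur.

\begin{lem}\label{lem:obst1}
If $\alpha$ is a Schur pattern of weight at least $3$ and $\rho$ is elementary, then $\langle\rho,\alpha\rangle\le0$ or $\langle\alpha,\rho\rangle\le0$.
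\end{lem}

\begin{proof}
Let $E$ and $R$ be general of dimensions $\alpha$ and $\rho$. If both numbers are positive, there are nonzero morphisms $f:R\to E$ and $g:E\to R$, which we identify with their central components. The map $fg$ is scalar and has rank at most two, so $fg=0$. This forces $\rho$ to have weight two, and $\ker f=\operatorname{im}g$ is a line $\ell$. The representation $R$ is a plane with three distinct lines $\ell_1,\ell_2,\ell_3$, and we may assume that $\ell\ne\ell_1,\ell_2$. For $j=1,2$, let $x_j$ be the first slot used by $\rho$ on side $j$, and set $G_j=F^j_{r(x_j)}$. Then $\operatorname{im}f=f(\ell_j)\subset G_j$ and $g(G_j)\subset\ell_j\cap\ell=0$. Thus $G_1\cap G_2\ne0$ and $G_1+G_2\ne V$. This cannot happen for subspaces in general position.
\end{proof}

\begin{example}
There are $51$ roots of weight $4$ with positive entries. Up to permuting the sides, they are orderings of $3,1|1,1,1,1|1,1,1,1$ (six roots), of $2,2|2,1,1|1,1,1,1$ (eighteen), and of $2,1,1|2,1,1|2,1,1$ (twenty-seven). In the last family, Lemma \ref{lem:obst1} excludes the seven orderings in which the numbers $l(x)$ for the three entries $2$ add up to $3$. The remaining $44$ agree with the count in \cite{BL}.
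\end{example}

The second obstruction generalizes the fact that two points and two hyperplanes have a cross ratio. Ruling out dense orbits by means of sums, intersections, and projections is a familiar method; see \cite{CHZ}.

\begin{lem}\label{lem:obst2}
Let $a'\le\omega-a''$ be breakpoints on the first side of a pattern of weight $\omega$, let $L=a'+a''$, and let $p,q\ge1$ be integers with $2pq\le a''$. Suppose that the second side has $2p+2q$ breakpoints $t$, at distance at least $2L$ from each other and from $0$ and $\omega$, such that:
\begin{enumerate}
\item for $2p$ of them, $\omega-t-a'+q$ is a breakpoint of the third side, and
\item for the other $2q$, $\omega-t+a''-p$ is a breakpoint of the third side.
\end{enumerate}
Then the pattern is not Schur.
\end{lem}

\begin{proof}
Let $F^2_t$ and $F^3_t$ be spanned by the first $t$ and the last $t$ coordinate vectors of $\mathbb C^\omega$, respectively. Choose a general subspace $U$ of dimension $a'$. A vector in $U$ with $a'$ vanishing coordinates is then zero. In the two cases of the statement, define respectively
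\[
P_t=F^2_t\cap(U+F^3_{\omega-t-a'+q}),\qquad P_t=F^2_t\cap F^3_{\omega-t+a''-p}.
\]
These spaces have dimensions $q$ and $a''-p$. In both cases, a vector $f_t\in P_t$ vanishes in the coordinates after $t$, and it agrees with some $v_t\in U$ in the coordinates up to $t-L$.

We claim that the sum $U+\sum_tP_t$ is direct. Suppose that $v+\sum f_t=0$ with $v\in U$. The last $L$ coordinates show that $v=0$. Let $t$ be the largest of the chosen breakpoints. All the other terms vanish in the coordinates after $t-2L$, so $f_t$ does too. The coordinates in $(t-2L,t-L]$ give $v_t=0$, and hence $f_t=0$. The claim follows by repeating this argument.

Let $\pi:\mathbb C^\omega\to\mathbb C^{a''}$ be general among the maps vanishing on $U$. By the claim, the spaces $\pi(P_t)$ form a general configuration of $2p$ subspaces of dimension $q$ and $2q$ subspaces of codimension $p$. If the pattern were Schur, the stabilizer of $(U,F^2,F^3)$ would have a dense orbit on the spaces $\ker\pi$. This stabilizer preserves each $P_t$, so $\GL(\mathbb C^{a''})$ would have a dense orbit on such configurations.

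Choose bases for the first $2p$ subspaces and equations for the other $2q$. Evaluating the equations on the bases gives a matrix of size $2pq\times2pq$, and this matrix is general because $a''\ge2pq$. Thus $\GL_q^{2p}\times\GL_p^{2q}$ would have a dense orbit on these matrices. But a one-dimensional group of scalars acts trivially, so the orbits have dimension at most $2pq(p+q)-1<4p^2q^2$.
\end{proof}

\begin{thm}\label{thm:main}
The number of types of rigid tree honeycombs of weight $\omega$ satisfies
\[
N(\omega)=9^{(1+o(1))\sqrt\omega},\qquad\omega\to\infty.
\]
\end{thm}

\begin{proof}
The lower estimate is Proposition \ref{prop:lower}. Suppose that the upper estimate fails. By Proposition \ref{prop:dict} and Lemma \ref{lem:count}(1), there are $\gamma>9$ and roots of weights $\omega\to\infty$ that have at least $\gamma^{\sqrt\omega}$ Schur orderings. Pass to the subsequence in Proposition \ref{prop:structure}, and set
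\[
n=L/u,\qquad b=m/L,\qquad\text{so that}\quad n\asymp b\asymp\sqrt\omega,\quad nb\sim\frac{\omega}{ku}.
\]
Call an entry on an active side \emph{long} if it equals $L$ or $L-u$. We obtain a contradiction by showing that at most $9^{(1+o(1))\sqrt\omega}$ orderings are Schur.

\emph{The case $ku\ge3$.} Delete the $O(1)$ exceptional entries from an ordering and concatenate the active sides. This loses a factor $\omega^{O(1)}$. Read $u$, $L$, $L-u$ as the steps $(1,0)$, $(0,1)$, $(1,1)$. By Proposition \ref{prop:structure}(3) and \eqref{eq:B}, the number of all orderings is at most
\[
\omega^{O(1)}B_2(2n+O(1),2b+O(1))\le(1+\sqrt2)^{(4/\sqrt3+o(1))\sqrt\omega}.
\]
This suffices because $(1+\sqrt2)^{4/\sqrt3}<8$.

In the rest of the proof $ku\le2$. Let $\alpha$ be a Schur ordering, with $\xi$ permuted along with it. The entries of $\xi$ have sum $3k-2$, and their squares have sum $k^2$. As $k\le2$, they are all $0$ or $1$. We number the sides so that the sums of $\xi$ are $(1,0,0)$, $(2,2,0)$, or $(2,1,1)$.

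\emph{Two strands.} We divide the long entries into two strands. If there are two active sides, the first strand lies on side $2$ and the second on side $3$. If only side $3$ is active, the first strand consists of the long entries with $l(x)<m$. Set $C=k\omega-\sum_z\xi_zl(z)$. To slots $x$ in the first strand and $y$ in the second we attach the \emph{blocks}
\[
[s,t]=[l(x),r(x)],\qquad[s',t']=[C+L-r(y),\,C+L-l(y)].
\]
The pattern $\rho=\xi+e_x+e_y$ is elementary and $(\alpha,\rho)=\alpha_x+\alpha_y-L$. By \eqref{eq:forms}, $\langle\alpha,\rho\rangle=t'-s-L$ and $\langle\rho,\alpha\rangle=t-s'$. Lemma \ref{lem:obst1} yields
\begin{equation}\label{eq:alt}
t\le s'\quad\text{or}\quad t'\le s+L.
\end{equation}

Let $\Omega$ and $\Omega'$ be the unions of the blocks in the two strands. We claim that their symmetric difference has length $O(L)$. On an active side, the entries that are neither long nor in the support of $\xi$ add up to $O(L)$. In the following verification, all equalities and inequalities are understood up to errors $O(L)$.

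For side sums $(1,0,0)$, we have $C=m$ and $\Omega=\Omega'=[0,m]$. For side sums $(2,2,0)$, we have $C=2m$ and again $\Omega=\Omega'=[0,m]$. For side sums $(2,1,1)$, let $h$ and $h'$ be the values of $l$ on the support of $\xi$ on sides $2$ and $3$. Then $0\le h,h'\le m$, $C=3m-h-h'$, and
\[
\Omega=[0,h]\cup[h+m,2m],\qquad\Omega'=C-\bigl([0,h']\cup[h'+m,2m]\bigr).
\]
Apply Lemma \ref{lem:obst1} to the two patterns of weight one supported in the support of $\xi$. The first gives $h+h'\le m$ or $h+h'\ge2m$. The second gives $h+h'\le0$ or $h+h'\ge m$. Thus $h+h'$ is $0$, $m$, or $2m$, and in each case $\Omega=\Omega'$. This proves the claim.

\emph{The strands alternate.} Arrange all the blocks in one list, ordered by $s$ in the first strand and by $s'-L/2$ in the second. Since $L>2u$, the first alternative in \eqref{eq:alt} holds when $[s,t]$ precedes $[s',t']$, and the second holds otherwise.

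Suppose that $[s,t]$ immediately follows another block $[s_0,t_0]$ of the first strand. Later blocks of the second strand have $s'\ge t$, and earlier ones have $t'\le s_0+L\le s+u$. So $[s,t]$ meets $\Omega'$ in a set of length at most $u$. Similarly, suppose that $[s',t']$ immediately precedes another block $[s'_0,t'_0]$ of the second strand. Earlier blocks of the first strand have $t\le s'$, and later ones have $s\ge t'_0-L\ge t'-u$. So $[s',t']$ meets $\Omega$ in a set of length at most $u$. By the claim, these situations occur $O(1)$ times.

After discarding $O(1)$ blocks, we can therefore cut the list into $O(1)$ \emph{runs}
\[
[s'_1,t'_1],\,[s_1,t_1],\,\dots,\,[s'_\ell,t'_\ell],\,[s_\ell,t_\ell].
\]
With $O(1)$ further cuts, we ensure that consecutive blocks of the same strand in a run are separated only by entries equal to $u$.

\emph{Encoding a run.} By \eqref{eq:alt}, the integers
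\[
q_i=s_i+L-t'_i\quad(1\le i\le\ell),\qquad p_i=s'_{i+1}-t_i\quad(1\le i<\ell)
\]
are nonnegative. They satisfy
\begin{align*}
q_i+p_i&=(s'_{i+1}-t'_i)+\bigl(L-(t_i-s_i)\bigr),\\
p_i+q_{i+1}&=(s_{i+1}-t_i)+\bigl(L-(t'_{i+1}-s'_{i+1})\bigr).
\end{align*}
The right-hand sides are divisible by $u$. Hence the sequence
\[
(d_1,\dots,d_{2\ell-1})=(\lceil q_1/u\rceil,\lfloor p_1/u\rfloor,\lceil q_2/u\rceil,\dots,\lceil q_\ell/u\rceil)
\]
satisfies
\begin{equation}\label{eq:code}
d_j+d_{j+1}=\lambda_j+\epsilon_j,\qquad1\le j\le2\ell-2.
\end{equation}
Here $\lambda_j$ is the number of entries $u$ in one gap between blocks, and $\epsilon_j\in\{0,1\}$ records whether one particular block has length $L-u$. Every gap of the run occurs once in \eqref{eq:code}, and so does every block other than the first and the last.

Call $d_j$ an \emph{inner term} if $1<j<2\ell-1$. By \eqref{eq:code} and Proposition \ref{prop:structure}(3), the inner terms of all the runs add up to at most $n+O(1)$. At most $b+O(1)$ of them come from the $p_i$, and at most $b+O(1)$ come from the $q_i$. Outside the runs, all but $O(1)$ entries of $\alpha$ equal $u$. Therefore $\alpha$ is determined by the inner terms, the numbers $\epsilon_j$, and $O(1)$ further integers of size $O(\omega)$. Moreover, $\epsilon_j=0$ whenever $d_j=d_{j+1}=0$, so the choices of the $\epsilon_j$ contribute at most a factor $4$ for each nonzero $d_j$. The number of Schur orderings is consequently at most
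\[
\omega^{O(1)}B_4(n+O(1),2b+O(1))\le9^{(1+o(1))\sqrt{2\omega/(ku)}}.
\]
This settles the case $ku=2$.

\emph{The case $k=u=1$.} Let $z$ be the slot supporting $\xi$, and put $a'=l(z)$ and $a''=\omega-r(z)$. Then $L=a'+a''$ and $C=\omega-a'$. Reversing all three sides interchanges $a'$ and $a''$, so at the cost of a factor $2$ we count only orderings with $a''\ge L/2$.

Fix $\eta>0$. We claim that, for large $\omega$, fewer than $\eta\sqrt\omega$ of the inner $p_i$ are nonzero, or fewer than $\eta\sqrt\omega$ of the inner $q_i$ are nonzero. Suppose otherwise. Since the inner terms add up to $O(\sqrt\omega)$, there are $p,q\ge1$, bounded in terms of $\eta$, such that each of the equalities $p_i=p$ and $q_i=q$ holds a number of times comparable to $\sqrt\omega$. If $q_i=q$, then $s_i$ is a breakpoint of side $2$, and $\omega-s_i-a'+q=C+L-t'_i$ is a breakpoint of side $3$. If $p_i=p$, then $t_i$ is a breakpoint of side $2$, and $\omega-t_i+a''-p=C+L-s'_{i+1}$ is a breakpoint of side $3$. The $s_i$ are at least $L-1$ apart, and so are the $t_i$. For large $\omega$ we can thus select breakpoints as in Lemma \ref{lem:obst2}, and that lemma proves the claim.

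We now count the two families of inner terms separately. The family with few nonzero terms contributes, with its factors $4$, at most
\[
\sum_{j\le\eta\sqrt\omega}\binom{n+O(1)}{j}\binom{b+O(1)}{j}4^j\le e^{O(\eta\log(1/\eta))\sqrt\omega}
\]
for small $\eta$. The other family contributes at most $B_4(n+O(1),b+O(1))\le9^{(1+o(1))\sqrt\omega}$. Letting $\eta\to0$ completes the proof.
\end{proof}

\begin{rem}
By Proposition \ref{prop:dict}, Theorem \ref{thm:main} also counts the ordered products of three partial flag varieties of $\mathbb C^\omega$ on which $\mathrm{PGL}_\omega$ has a dense free orbit. The upper estimate was obtained by passing to subsequences, and it gives no rate of convergence. We do not know the order of $\log N(\omega)-\sqrt\omega\log9$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ARS} M. Auslander, I. Reiten, and S. Smal\o, \emph{Representation theory of Artin algebras}, Cambridge University Press, 1995.

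\bibitem{bcdlt} H. Bercovici, B. Collins, K. Dykema, W. S. Li, and D. Timotin, \emph{Intersections of Schubert varieties and eigenvalue inequalities in an arbitrary finite factor}, J. Funct. Anal. 258 (2010).

\bibitem{BL} H. Bercovici and W. S. Li, \emph{The enumeration of extreme rigid honeycombs}, arXiv:2004.05736.

\bibitem{blt} H. Bercovici, W. S. Li, and D. Timotin, \emph{A family of reductions for Schubert intersection problems}, J. Algebraic Combin. 33 (2011).

\bibitem{CCMMM} A. Calabri, S. Cantat, A. Massarenti, F. Maucourant, and M. Mella, \emph{Algebraic growth of the Cremona group}, arXiv:2503.04678.

\bibitem{CI} S. Chen and K. Igusa, \emph{Bijection between positive clusters and projectively signed exceptional sequences}, arXiv:2312.05997.

\bibitem{CHZ} I. Coskun, M. Hadian, and D. Zakharov, \emph{Dense PGL-orbits in products of Grassmannians}, arXiv:1405.0079.

\bibitem{CB} W. Crawley-Boevey, \emph{Exceptional sequences of representations of quivers}, Representations of algebras (Ottawa, 1992), CMS Conf. Proc. 14, 1993.

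\bibitem{DW} H. Derksen and J. Weyman, \emph{The combinatorics of quiver representations}, Ann. Inst. Fourier 61 (2011).

\bibitem{GL} W. Geigle and H. Lenzing, \emph{Perpendicular categories with applications to representations and sheaves}, J. Algebra 144 (1991).

\bibitem{Kac} V. Kac, \emph{Infinite root systems, representations of graphs and invariant theory}, Invent. Math. 56 (1980).

\bibitem{Katz} N. Katz, \emph{Rigid local systems}, Princeton University Press, 1996.

\bibitem{Kl} A. Klyachko, \emph{Stable bundles, representation theory and Hermitian operators}, Selecta Math. 4 (1998).

\bibitem{KT} A. Knutson and T. Tao, \emph{The honeycomb model of $GL_n(\mathbb C)$ tensor products I}, J. Amer. Math. Soc. 12 (1999).

\bibitem{KTW} A. Knutson, T. Tao, and C. Woodward, \emph{The honeycomb model of $GL_n(\mathbb C)$ tensor products II}, J. Amer. Math. Soc. 17 (2004).

\bibitem{Ri} C. M. Ringel, \emph{Exceptional modules are tree modules}, Linear Algebra Appl. 275/276 (1998).

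\bibitem{Sch1} A. Schofield, \emph{Semi-invariants of quivers}, J. London Math. Soc. 43 (1991).

\bibitem{Sch2} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992).

\bibitem{SS} Cs. Sz\'ant\'o and I. Sz\"oll\H{o}si, \emph{Schofield sequences in the Euclidean case}, arXiv:1912.07731.

\bibitem{WY} T. Weist and K. Yusenko, \emph{Unitarizable representations of quivers}, arXiv:1012.5777.

\end{thebibliography}
\end{document}
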